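\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\co}{\colon\thinspace}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Sp}{{\mathcal{S}p}}
\newcommand{\Spa}{{\mathcal{S}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\DD}{{\mathcal{D}}}
\newcommand{\op}{{op}}
\newcommand{\wt}{\widetilde}
\newcommand{\too}{\xrightarrow}

\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pow}{Pow}
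\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Sym}{Sym}

\title{A direct approach to stable power operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Glasman and Lawson attach to a commutative ring spectrum $E$ a ring
  spectrum $\Pow(E)$, lying between $E$ and $\End(E)$, whose action on
  commutative $E$-algebras is compatible with stable cohomology
  operations. We give a short proof of their theorem that makes no use
  of cospectra or of Yoneda embeddings for modules. We also identify
  the coefficient ring of $\Pow(H\mb F_p)$ with the completed algebra
  of generalized Steenrod operations, at every prime, without using
  the calculation of the homology of free $E_\infty$ algebras.
\end{abstract}

\section{Introduction}

There are two explanations for the Steenrod operations on the mod-$p$
cohomology of a space: the Eilenberg--Mac Lane spectrum has self-maps,
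and cochains have a coherently commutative product. The second
explanation applies to every commutative $H\mb F_p$-algebra. In that
generality it gives an action of Mandell's algebra $\mf B^*$ of
generalized Steenrod operations \cite{mandell}. For the cochains on a
space we also have $P^0 = 1$, and the action descends to the Steenrod
algebra $\mf A^*$.

Both structures are present for any commutative ring spectrum $E$. The
function spectrum $F(\Sigma^\infty_+ X, E)$ is a left module over
$\End(E)$, and it underlies a commutative $E$-algebra $E^X$. Glasman
and Lawson showed that one ring spectrum mediates between the two. The
purpose of this note is to give simpler proofs of their main results
\cite[Theorems 1.1 and 1.2]{glasman-lawson}. We write $\Spa$, $\Sp$,
$\Mod_R$ and $\CAlg_E$ for the $\infty$-categories of spaces, spectra,
left $R$-modules and commutative $E$-algebras.

\begin{thm}\label{thm:main}
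  Let $E$ be a commutative ring spectrum. The forgetful functor
  $U\co \CAlg_E \to \Sp$ has an endomorphism ring spectrum $\Pow(E)$,
  and the action $\lambda\co E \to \End(E)$ of $E$ on itself factors
  canonically into maps of associative ring spectra
  \[
    E \too{\eta} \Pow(E) \too{\rho} \End(E).
  \]
  The action of $\Pow(E)$ on commutative $E$-algebras is a lift
  $\wt U$ of $U$, and the following diagram commutes canonically:
  \[
    \xymatrix@C=4pc{
      \Spa^\op \ar[dd]_{E^{(-)}} \ar[r]^-{F(\Sigma^\infty_+(-),E)} &
      \Mod_{\End(E)} \ar[d]^{\rho^*} \\
      & \Mod_{\Pow(E)} \ar[d]^{\eta^*} \\
      \CAlg_E \ar[r] \ar@{.>}[ur]^{\wt U} &
      \Mod_E.
    }
  \]
\end{thm}

\begin{thm}\label{thm:modp}
  For every prime $p$, the graded ring $\pi_{-*}\Pow(H\mb F_p)$ is the
  completion $(\mf B^*)^\wedge$ of $\mf B^*$ along the excess
  filtration. The map $\rho$ induces the surjection
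  $(\mf B^*)^\wedge \to \mf A^*$ that continuously extends the
  quotient map $\mf B^* \to \mf A^*$.
\end{thm}

In \cite{glasman-lawson}, each of the three rings in
Theorem~\ref{thm:main} is treated as the endomorphism ring of a
cospectrum. The rings are then compared by means of a Yoneda embedding
for modules, which is built from the tensor product of presentable
$\infty$-categories and shown to be natural for adjunctions. We need
none of this. Since $E^X$ is a limit of copies of $E$, an action on the
functor $X \mapsto E^X$ is the same thing as an action on $E$. This one
remark produces $\rho$ together with all the compatibilities in the
diagram.

The definition of $\Pow(E)$ by endomorphisms of $U$ is due to Lurie,
who outlines the case $E = H\mb F_2$ in
\cite[Lectures 24--25]{lurie-sullivan}. The same is true of the idea of
obtaining $\eta$ and $\rho$ from evident actions. For
Theorem~\ref{thm:main} we therefore claim a short and complete proof,
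for all $E$ and including the comparison with spaces, and not a new
construction.

For Theorem~\ref{thm:modp} the saving is in the input. The earlier
proofs start from a complete description of the homotopy groups of free
commutative algebras: \cite[IX.2.1]{bmms} for Glasman and Lawson, and
\cite[Lecture 21]{lurie-sullivan} for Lurie at $p=2$. We use only the
basic theory of the operations $P^s$ and the cohomology of
Eilenberg--Mac Lane spaces, on which the statement already depends. A
transfer shows that there are no unexpected stable operations. To see
that there are no unexpected relations we evaluate on the test algebras
$\mb F_p[v] \otimes C^*(K(\mb F_p,N))$, where multiplying by a power of
$v$ turns any monomial in $\mf B^*$ into an ordinary Steenrod
operation. The transfer argument is classical, going back at least to
Dyer and Lashof \cite{dyer-lashof}. The device of shifting indices to
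pass from $\mf B^*$ to $\mf A^*$ appears, algebraically and at $p=2$,
in \cite[Lecture 7]{lurie-sullivan}; here the class $v$ carries out the
shift inside a commutative algebra.

In related work, Wilson studies the mod-$2$ operations through the Tate
diagonal \cite{wilson}, Gill obtains the completion of $\mf B^*$ from
stabilized $E_\infty$ operads \cite{gill}, and Nuiten and Fu study
algebras of co-stable operations attached to monads
\cite[\S 2.6]{nuiten-fu}. Burklund and Subramanian use a spectrum-level
lift of $P^0$ to describe tilting \cite{burklund-subramanian}.

\subsection{Outline}

In \S\ref{sec:actions} we list the general facts that we need about
modules and prove the remark about spaces. In \S\ref{sec:pow} we
construct $\Pow(E)$ and prove Theorem~\ref{thm:main}. In
\S\ref{sec:modp} we prove Theorem~\ref{thm:modp}. No result of
\cite{glasman-lawson} is used.

\section{Actions on functors}
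\label{sec:actions}

\begin{defn}
  An \emph{action} of an associative ring spectrum $R$ on a functor
  $\Phi\co \CC \to \Sp$ is a lift of $\Phi$ to $\Mod_R$. The space of
  actions $\Act_R(\Phi)$ is the fiber of
  $\Fun(\CC,\Mod_R) \to \Fun(\CC,\Sp)$ over $\Phi$.
\end{defn}

Actions can be restricted along ring maps $R' \to R$ and along functors
$\CC' \to \CC$. We use three standard facts.

\begin{itemize}
\item Suppose that $W \mapsto \Map(W \otimes \Phi, \Phi)$, where the
  tensor product is formed objectwise, is represented by a spectrum
  $\End(\Phi)$. Then $\End(\Phi)$ is an associative ring spectrum that
  acts on $\Phi$, and restricting this action gives an equivalence
  \begin{equation}\label{eq:universal}
    \Map_{\Alg}(R, \End(\Phi)) \too{\sim} \Act_R(\Phi)
  \end{equation}
  for every $R$. This is the universal property of endomorphism
  objects \cite[4.7.1.40, 4.7.1.41]{lurie-ha}, applied in
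  $\Fun(\CC,\Sp)$. Because the tensor product is objectwise, an
  $R$-module in this category is the same as a functor
  $\CC \to \Mod_R$ (see \cite[2.1.3.4]{lurie-ha}).
\item The categories $\Mod_R$ and $\CAlg_E$ have small limits, and
  their forgetful functors to $\Sp$ preserve and detect them
  \cite[4.2.3.3, 3.2.2.5]{lurie-ha}.
\item If $\DD$ has small limits, then evaluation at the one-point space
  is an equivalence $\Fun^{\lim}(\Spa^\op, \DD) \to \DD$, where the
  source is the category of limit-preserving functors
  \cite[5.1.5.6]{lurie-htt}.
\end{itemize}

\begin{lem}\label{lem:spaces}
  Let $E$ be a spectrum and let
  $\Phi = F(\Sigma^\infty_+(-),E)\co \Spa^\op \to \Sp$. For every $R$,
  restricting the action of $\End(E)$ on $\Phi$ gives an equivalence
  \[
    \Map_{\Alg}(R,\End(E)) \too{\sim} \Act_R(\Phi).
  \]
\end{lem}

\begin{proof}
  The functor $\Phi$ preserves limits, and hence so does any lift of
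  it to $\Mod_R$. Thus $\Act_R(\Phi)$ is a fiber of
  $\Fun^{\lim}(\Spa^\op,\Mod_R) \to \Fun^{\lim}(\Spa^\op,\Sp)$.
  Evaluation at a point identifies this functor with $\Mod_R \to \Sp$,
  and so it identifies $\Act_R(\Phi)$ with the space of $R$-module
  structures on $E$. The map in question then becomes
  \eqref{eq:universal} for the one-point category $\CC$.
\end{proof}

\section{The ring of stable power operations}
\label{sec:pow}

Fix a commutative ring spectrum $E$. For $n \in \mb Z$, let
$G_n = \Free_E(E \otimes S^{-n})$ be the free commutative $E$-algebra
on a class $\iota_n \in \pi_{-n}$. Let $\wt G_n$ be the fiber of the
augmentation $G_n \to E$ that sends $\iota_n$ to zero. We write $Y_n$
for the $n$th space $\Map(S^{-n},Y)$ of a spectrum $Y$. Loop
coordinates go on the right, so that $\Omega Y_{n+1} \simeq Y_n$ is
induced by $S^{-n-1} \otimes S^1 \simeq S^{-n}$.

The category $\CAlg_E$ is large, so mapping spaces between functors on
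it are formed in a larger universe. The following calculation shows
that the ones we need are small.

\begin{prop}\label{prop:exists}
  The functor $W \mapsto \Map(W \otimes U, U)$ is represented by the
  spectrum $\lim_n \Sigma^n \wt G_n$.
\end{prop}

\begin{proof}
  The functor $U_n\co A \mapsto (UA)_n$ is corepresented by $G_n$, and
  its basepoint by the augmentation $G_n \to E$. For a functor $Z$
  from $\CAlg_E$ to based spaces, the Yoneda lemma therefore identifies
  the space of based natural maps $U_n \to Z$ with the fiber of
  $Z(G_n) \to Z(E)$. A map of spectra is a sequence of based maps
  compatible under looping. Hence, naturally in $W$,
  \begin{align*}
    \Map(W \otimes U, U)
    &\simeq \lim_n \Map_*\bigl(U_n, \Map(W \otimes S^{-n}, U(-))\bigr)\\
    &\simeq \lim_n \Map(W \otimes S^{-n}, \wt G_n)\\
    &\simeq \Map(W, \lim_n \Sigma^n \wt G_n).\qedhere
  \end{align*}
\end{proof}

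\begin{defn}
  The ring of \emph{stable power operations} is $\Pow(E) = \End(U)$,
  and $\wt U\co \CAlg_E \to \Mod_{\Pow(E)}$ is its action on $U$.
\end{defn}

This is the ring of \cite{glasman-lawson}, with the same formula for
its underlying spectrum. By \eqref{eq:universal} it is terminal among
ring spectra that act naturally on commutative $E$-algebras.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The forgetful functor $\CAlg_E \to \Mod_E$ is an action of $E$ on
  $U$. By \eqref{eq:universal} it is the restriction of $\wt U$ along a
  ring map $\eta\co E \to \Pow(E)$. This is the lower triangle.

  The algebra $E^X$ is the limit of the constant diagram with value $E$
  indexed by $X$, so $U \circ E^{(-)}$ is the functor
  $\Phi = F(\Sigma^\infty_+(-),E)$. Thus $\wt U \circ E^{(-)}$ is an
  action of $\Pow(E)$ on $\Phi$. By Lemma~\ref{lem:spaces} it is the
  restriction of the $\End(E)$-action along a ring map
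  $\rho\co \Pow(E) \to \End(E)$. This is the upper square.

  In both cases, the ring map and the accompanying identification of
  actions together form a point in a fiber of an equivalence. They are
  therefore unique up to a contractible space of choices. Finally,
  pasting the triangle to the square exhibits the action of $E$ on
  $\Phi$ as a restriction along $\rho\eta$, while the usual
  commutativity of the outer rectangle exhibits it as a restriction
  along $\lambda$. By Lemma~\ref{lem:spaces} with $R = E$, there is a
  canonical homotopy $\rho\eta \simeq \lambda$ under which these two
  identifications agree.
\end{proof}

\section{Operations in mod-$p$ cohomology}
\label{sec:modp}

Let $E = H = H\mb F_p$. We grade cohomologically, so that $|x| = n$ for
$x \in \pi_{-n}$. For $p$ odd, put $c = 2$ and let $\epsilon$ range
over $\{0,1\}$. For $p = 2$, put $c = 1$ and $\epsilon = 0$, and read
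$P^s$ as $\Sq^s$. We begin with the classical background.

\begin{enumerate}
\item[(a)] The algebra $\mf B^*$ has generators $\beta^\epsilon P^s$ of
  degree $cs(p-1)+\epsilon$, for all $s \in \mb Z$, subject to the Adem
  relations. A monomial
  $P^I = \beta^{\epsilon_1}P^{s_1} \cdots \beta^{\epsilon_r}P^{s_r}$ is
  \emph{admissible} if $s_j \geq p s_{j+1} + \epsilon_{j+1}$ for
  $j < r$. Its \emph{excess} is
  \[
    e(I) = cs_1 + \epsilon_1
      - \sum_{j \geq 2} \bigl(cs_j(p-1) + \epsilon_j\bigr).
  \]
  The empty monomial is admissible of excess $-\infty$. The admissible
  monomials are a basis of $\mf B^*$ \cite{mandell}.

\item[(b)] The homotopy groups of a commutative $H$-algebra are
  naturally a $\mf B^*$-module \cite[\S\S 2--5]{may}. We have
  $\beta^\epsilon P^s x = 0$ if $cs + \epsilon > |x|$ (instability) and
  $P^s x = x^p$ if $cs = |x|$, and the Cartan formulas hold:
  \begin{align*}
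    P^s(xy) &= \sum_{i+j=s} P^i x \, P^j y,\\
    \beta P^s(xy) &= \sum_{i+j=s} \bigl(\beta P^i x \, P^j y
      + (-1)^{|x|} P^i x \, \beta P^j y\bigr).
  \end{align*}
  In a strictly commutative differential graded algebra, it is
  immediate from the construction that $\beta^\epsilon P^s x = 0$
  unless $\epsilon = 0$ and $cs = |x|$.

\item[(c)] For an $H$-module $M$ we have
  $\Free_H(M) \simeq \bigoplus_{d \geq 0} \Sym^d M$, where $\Sym^d M$
  is the spectrum of homotopy $\Sigma_d$-orbits of the $d$-fold tensor
  power over $H$ \cite[3.1.3.13]{lurie-ha}. The single summand
  $\pi_* \Sym^p M$ is spanned by the $p$-fold products of elements of
  $\pi_* M$ and by the classes $\beta^\epsilon P^s x$ with
  $x \in \pi_* M$ \cite[Lemmas 1.3 and 1.4]{may}.

\item[(d)] On $\pi_{-*}H^X = H^*(X)$, the algebra $\mf B^*$ acts
  through the surjection $\mf B^* \to \mf A^* = \pi_{-*}\End(H)$ that
  sends each generator to the Steenrod operation of the same name. Here
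  $P^0 = 1$, and $P^s = 0$ for $s < 0$ \cite{may, mandell}.

\item[(e)] Let $x_N$ be the fundamental class of $K(\mb F_p,N)$, for
  $N \geq 1$. The classes $P^I x_N$ with $I$ admissible, all $s_j > 0$
  and $e(I) \leq N$ are linearly independent. An element of $\mf A^k$
  is determined by its value on $x_N$ once $N > k$
  \cite{serre, cartan}.
\end{enumerate}

\begin{defn}
  The \emph{excess filtration} consists of the subspaces
  $F_n \subset \mf B^*$ spanned by the admissible monomials of excess
  greater than $n$. The completion is formed in each degree:
  $(\mf B^k)^\wedge = \lim_n \mf B^k/F_n^k$.
\end{defn}

Write $L_n = \pi_{-*}\wt G_n$ for the augmentation ideal of
$\pi_{-*}G_n$. An element $z \in L_n$ is a natural operation on classes
$x$ of degree $n$: the value $z(x)$ is the image of $z$ under the
algebra map that sends $\iota_n$ to $x$. By the proof of
Proposition~\ref{prop:exists}, the tower $\{\Sigma^n \wt G_n\}$ has the
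following effect on homotopy groups. The projection from $\Pow(H)$ sends
$\theta$ to $\theta\iota_n \in L_n$, and the transition map
$\sigma\co L_{n+1} \to L_n$ loops a based natural transformation. Three
lemmas determine the limit.

\begin{lem}\label{lem:loop}
  The map $\sigma$ is $\mf B^*$-linear, sends $\iota_{n+1}$ to
  $\iota_n$, and vanishes on $L_{n+1} \cdot L_{n+1}$.
\end{lem}

\begin{proof}
  Let $u$ be the generator of $H^1(S^1)$. For any algebra $A$ we have
  $A^{S^1} \simeq A \otimes_H H^{S^1}$, with homotopy groups
  $\pi_* A \oplus (\pi_* A) u$. The space $U_{n+1}(A^{S^1})$ is the
  free loop space of $U_{n+1}(A)$, and the based loop corresponding to
  a class $x$ of degree $n$ represents $xu$. Therefore
  $z(xu) = (\sigma z)(x)\, u$ for $z \in L_{n+1}$. No sign occurs
  because the loop coordinate is on the right. In particular, the
  algebra map $f\co G_{n+1} \to (G_n)^{S^1}$ that sends $\iota_{n+1}$
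  to $\iota_n u$ satisfies
  \[
    f(z) = \sigma(z)\,u.
  \]
  The map $f$ preserves products and operations. Since $u^2 = 0$, the
  map $\sigma$ kills products. By (d), $P^0$ fixes $u$ and all other
  generators kill it, so the Cartan formula reads
  $\beta^\epsilon P^s(yu) = (\beta^\epsilon P^s y)u$. Thus $\sigma$ is
  $\mf B^*$-linear.
\end{proof}

\begin{lem}\label{lem:span}
  We have $L_n = \mf B^* \iota_n + L_n \cdot L_n$.
\end{lem}

\begin{proof}
  The right-hand side is closed under products and, by the Cartan
  formula, under operations. So it is enough to show that, for every
  $H$-module $M$ and every $d \geq 1$, each element of
  $\pi_* \Sym^d M$ is obtained from $\pi_* M$ by sums, products and
  operations. We induct on $d$, the case $d = 1$ being trivial. By the
  transfer, homotopy orbits for a subgroup of index prime to $p$ map
  onto homotopy orbits for $\Sigma_d$ on homotopy groups.

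  If $p \nmid d$, take the subgroup $\Sigma_{d-1}$. We find that the
  product map $\Sym^{d-1} M \otimes_H M \to \Sym^d M$ is onto on
  homotopy groups, and the claim follows by induction.

  If $d = pm$, take the subgroup $\Sigma_p \wr \Sigma_m$ that preserves
  a partition into $m$ blocks of size $p$. Its index
  $(pm)!/((p!)^m m!)$ is prime to $p$, so
  $\Sym^m(\Sym^p M) \to \Sym^d M$ is onto on homotopy groups. This map
  is a summand of the algebra map $\Free_H(\Sym^p M) \to \Free_H(M)$.
  The inductive hypothesis, applied to $m$ and the module $\Sym^p M$,
  shows that every element of $\pi_*\Sym^d M$ is obtained from
  $\pi_* \Sym^p M$ by sums, products and operations. Now apply (c).
\end{proof}

\begin{lem}\label{lem:detect}
  The kernel of the map $\mf B^* \to L_n$, $b \mapsto b\iota_n$, is
  $F_n$.
\end{lem}

\begin{proof}
  Instability, applied to the leftmost factor of a monomial, shows that
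  $F_n \iota_n = 0$. Given finitely many distinct admissible monomials
  $P^I$ of excess at most $n$, it remains to find a class $y$ of degree
  $n$, in some algebra, for which the $P^I y$ are linearly independent.

  Let $H[v]$ be the commutative $H$-algebra associated to the strictly
  commutative algebra $\mb F_p[v]$, with $|v| = -c$ and zero
  differential. Choose a large integer $m$, put $N = n + cm$, and take
  \[
    A = H[v] \otimes_H H^{K(\mb F_p,N)}, \qquad y = v^m x_N.
  \]
  By (b) we have $P^{-j} v^j = v^{pj}$, and every other generator kills
  $v^j$. The Cartan formula gives
  \[
    \beta^\epsilon P^s (v^j w) = v^{pj}\, \beta^\epsilon P^{s+j} w.
  \]
  For a monomial $P^I$ of length $r$, it follows that
  \[
    P^I y = v^{p^r m}\, P^{I'} x_N,
  \]
  where $I'$ is obtained from $I$ by replacing each $s_j$ with
  $s_j + p^{r-j} m$. This substitution is injective. It does not change
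  $s_j - ps_{j+1}$, so $I'$ is admissible, and for $r > 0$ we have
  \[
    e(I') = e(I) + cm\bigl(p^{r-1} - (p-1)(p^{r-2} + \dots + 1)\bigr)
    = e(I) + cm \leq N.
  \]
  If $m$ is large enough, then $N \geq 1$ and all the indices
  $s_j + p^{r-j}m$ are positive. By (d) and (e) the classes
  $P^{I'} x_N$ are then linearly independent, and hence so are the
  classes $P^I y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modp}]
  By Lemmas~\ref{lem:loop} and~\ref{lem:detect}, the groups
  $\mf B^*\iota_n \cong \mf B^*/F_n$ form a subtower of $\{L_n\}$ whose
  transition maps are the natural surjections. By
  Lemmas~\ref{lem:loop} and~\ref{lem:span}, the transition maps of the
  quotient tower are zero. Hence $\{L_n\}$ has the same limit as the
  subtower, and its $\lim^1$ vanishes. Proposition~\ref{prop:exists}
  and the Milnor sequence give
  \[
    \pi_{-k}\Pow(H) \cong \lim_n \mf B^k/F_n^k = (\mf B^k)^\wedge.
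  \]
  Under this isomorphism, $\theta \equiv b$ modulo $F_n$ means that
  $\theta\iota_n = b\iota_n$. By naturality, $\theta$ and $b$ then
  agree on all classes of degree $n$ in all commutative $H$-algebras.

  This determines the product. Suppose that $\theta'$ has degree $l$,
  that $\theta' \equiv b'$ modulo $F_n$, and that $\theta \equiv b$
  modulo $F_{n+l}$. Then $\theta\theta'\iota_n = bb'\iota_n$, and so
  $\theta\theta' \equiv bb'$ modulo $F_n$. Thus the product on
  $\pi_{-*}\Pow(H)$ is the continuous extension of the product on
  $\mf B^*$.

  It also determines $\rho$. Let $\theta$ have degree $k$, choose
  $N > \max(k,0)$, and suppose that $\theta \equiv b$ modulo $F_N$. By
  Theorem~\ref{thm:main}, $\theta$ acts on the cohomology of spaces as
  $\rho(\theta)$, and so $\rho(\theta)x_N = b x_N$. By (d) and (e),
  $\rho(\theta)$ is the image of $b$ in $\mf A^k$. Therefore $\rho$
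  induces the continuous extension of $\mf B^* \to \mf A^*$, and in
  particular it is surjective on homotopy groups.
\end{proof}

\end{document}
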